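\documentclass[12pt]{article}

\usepackage{mathrsfs}
\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Not}[Theorem]{Notation}
\newtheorem{Exa}[Theorem]{Example}

\newcommand{\LM}{\mathscr{L}^2(M)}
\newcommand{\LN}{\mathscr{L}^2(N)}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{On the Peter-Weyl theorem for projective representations of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of De Commer's Peter-Weyl theorem for projective representations of compact quantum groups, together with its complement that in the Kac case the irreducible ones are finite-dimensional. The proof starts from the axioms and applies to an arbitrary Galois co-object. It requires no reduction to 2-cocycles, no structure theorem for conditional expectations, no ordinary representation theory, no antipode and no modular theory. Complete reducibility comes from one estimate for the average of a rank one projection, and finite-dimensionality from the symmetry of one double sum.
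\end{abstract}

AMS 2020 \emph{Mathematics subject classification}: 46L67, 46L55, 20G42

\section*{Introduction}

A projective unitary representation of a compact group is a direct sum of finite-dimensional irreducible ones, and the coefficients of the irreducible ones with a given multiplier form an orthogonal basis of the square integrable functions. De Commer determined in \cite{DeC} what remains of this for compact \emph{quantum} groups. The multiplier becomes a \emph{Galois co-object}, and his main result is that complete reducibility, orthogonality and completeness all survive (\cite{DeC}, Theorems 1.15 and 3.2). Finite-dimensionality fails in general, but holds for quantum groups of Kac type (\cite{DeC}, Corollary 5.2). We will prove all these statements directly from the definitions. The only outside tools are elementary ones: the spectral theorem, the bicommutant theorem, slice maps and density matrices.

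Three earlier treatments are relevant. In \cite{DeC}, one first shows that the intertwiners of one regular corepresentation are generated by the other regular corepresentation. This takes an identity between fourfold Haar integrals, and orthogonality is then derived from an adjoint coaction on the algebra so obtained. The Kac case goes through Galois objects for the dual and the invariant weights of a reflected locally compact quantum group. De Commer, Martos and Nest \cite{DMN} later proved that every Galois co-object comes from a unitary 2-cocycle, and redeveloped the Peter-Weyl theory for cocycles in their Section 3.2. Finally, Donvil and Vaes (\cite{DV}, Section 2) gave an elementary treatment of the Kac case. It passes through the ordinary Peter-Weyl theory, the antipode, and the commutation of a coaction with the modular group of an invariant state.

None of these intermediate results is needed below. What we do keep is the classical plan of averaging, Schur's lemma and decomposition of the regular representation, which was carried over to quantum groups by Woronowicz \cite{Wor1,Wor2} and is also the plan of \cite{DMN} and \cite{DV}.

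The \emph{first section} contains the definitions and the construction of the regular corepresentations, including the proof of their unitarity.

In the \emph{second section}, any coaction on a type $I$ factor is split into ergodic ones. Here \cite{DeC} and \cite{DV} invoke the theorem, going back to Tomiyama \cite{Tom}, that the range of a normal conditional expectation on $B(\Hs)$ is atomic. We use the single inequality (\ref{EqEst}) instead.

The \emph{third section} proves the main result, Theorem \ref{TheoPW}. The generation statement on which the proof in \cite{DeC} is built appears only at the end, where it can be read off from the orthogonality relations.

The \emph{fourth section} treats the Kac case. For an ergodic coaction on $B(\Hs)$ with invariant state $\phi$, we write a fixed multiple of $\phi(a^*a)$ as a double sum which visibly does not change when $a$ is replaced by $a^*$. So $\phi$ is a trace, and $\Hs$ is finite-dimensional. This argument, which to our knowledge is new, does not involve corepresentations at all.

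\qquad \emph{Notations and conventions}

As in \cite{DeC}, Hilbert spaces and preduals are separable. Inner products are linear in the first variable, and $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$. We write $\iota$ for identity maps and $\Sigma$ for the flip, and subscripts as in $X_{13}$ indicate the tensor factors on which an operator acts.

For $\sigma$-weakly closed spaces of operators, $\vt$ is the $\sigma$-weak closure of the algebraic tensor product. Let $N$ be such a space, and let $(e_i)$ be an orthonormal basis of $\Hs$, with matrix units $e_{ij}$. By truncation, a bounded operator $X$ belongs to $N\vt B(\Hs)$ precisely when its \emph{entries} $(\iota\otimes\omega_{e_j,e_i})(X)$ belong to $N$. Looking at diagonal entries, one sees that $\varphi\otimes\iota$ is faithful when $\varphi$ is a faithful normal state. An identity is said to hold \emph{by normality} if it holds on elementary tensors and both sides are $\sigma$-weakly continuous in each variable separately.

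\section{Galois co-objects and their regular corepresentations}

The definitions in this section are those of \cite{DeC}.

\begin{Def} A \emph{compact Woronowicz algebra} is a von Neumann algebra $M$ with a coassociative faithful normal unital $^*$-homomorphism $\Delta_M:M\to M\vt M$ and a faithful normal state $\varphi$ such that
\[(\varphi\otimes\iota)\Delta_M(m)=\varphi(m)1=(\iota\otimes\varphi)\Delta_M(m)\qquad\textrm{for all }m\in M.\]
It is a \emph{compact Kac algebra} if $\varphi$ is a trace.
\end{Def}

\emph{Remark:} Faithfulness of $\varphi$ is used throughout \cite{DeC}, where it is said to be automatic. It should be part of the definition, as it is in \cite{DV}: evaluation at $0$ is a non-faithful invariant state on the functions on the multiplicative monoid $\{0,1\}$.

We fix $(M,\Delta_M)$ for the whole article, and let $M$ act on the GNS-space $\LM$ of $\varphi$, with cyclic vector $\xi_M$.

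\begin{Def} A \emph{(right) Galois co-object} for $(M,\Delta_M)$ is given by a Hilbert space $\LN$, a $\sigma$-weakly closed subspace $N$ of $B(\LM,\LN)$ and a normal linear map $\Delta_N:N\to N\vt N$, subject to the following conditions.
\begin{enumerate}
\item[(G1)] The ranges of the $x\in N$ are total in $\LN$, and those of their adjoints are total in $\LM$.
\item[(G2)] If $x,y\in N$ and $m\in M$, then $xm\in N$ and $x^*y\in M$.
\item[(G3)] For such elements, $\Delta_N(xm)=\Delta_N(x)\Delta_M(m)$ and $\Delta_N(x)^*\Delta_N(y)=\Delta_M(x^*y)$.
\item[(G4)] $(\Delta_N\otimes\iota)\Delta_N=(\iota\otimes\Delta_N)\Delta_N$.
\item[(G5)] The elements $\Delta_N(x)(m\otimes m')$, with $x\in N$ and $m,m'\in M$, are $\sigma$-weakly total in $N\vt N$.
\end{enumerate}
An \emph{$(N,\Delta_N)$-corepresentation} on $\Hs$ is a unitary $\cG\in N\vt B(\Hs)$ with $(\Delta_N\otimes\iota)(\cG)=\cG_{13}\cG_{23}$.
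\end{Def}

We also fix $(N,\Delta_N)$, and speak simply of corepresentations. By (G1) and (G2), the map $\Lambda:N\to\LN$, $x\mapsto x\xi_M$, has dense range. It satisfies $\langle\Lambda(x),\Lambda(y)\rangle=\varphi(y^*x)$, and so is injective. By normality, for $X,Y\in N\vt B(\Hs)$ we have $X^*Y\in M\vt B(\Hs)$ and
\begin{equation}\label{EqMult}
(\Delta_M\otimes\iota)(X^*Y)=(\Delta_N\otimes\iota)(X)^*\,(\Delta_N\otimes\iota)(Y).
\end{equation}

\begin{Prop}\label{PropReg} The formulas
\[\widetilde{V}(\Lambda(x)\otimes\eta)=\Delta_N(x)(\xi_M\otimes\eta),\qquad \widetilde{W}^*(\eta\otimes\Lambda(x))=\Delta_N(x)(\eta\otimes\xi_M),\]
where $x\in N$ and $\eta\in\LM$, define unitaries onto $\LN\otimes\LN$. The operator $\cR=\Sigma\widetilde{V}\Sigma$ is a corepresentation on $\LN$, and
\begin{equation}\label{EqSlice}
(\omega\otimes\iota)(\cR)\,\Lambda(x)=\Lambda\big((\iota\otimes\omega)\Delta_N(x)\big)\qquad\textrm{for all }\omega\in N_*,\ x\in N.
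\end{equation}
\end{Prop}

\begin{proof} By (G3) and the invariance of $\varphi$,
\[\langle\Delta_N(x)(\xi_M\otimes\eta),\Delta_N(y)(\xi_M\otimes\eta')\rangle=\varphi(y^*x)\langle\eta,\eta'\rangle,\]
so $\widetilde{V}$ is a well-defined isometry. Slicing its definition in one leg gives (\ref{EqSlice}), and slicing in the other gives
\[(\iota\otimes\omega_{\Lambda(x),\zeta})(\cR)=(\omega_{\xi_M,\zeta}\otimes\iota)\Delta_N(x)\in N\qquad\textrm{for }\zeta\in\LN.\]
Hence $\cR\in N\vt B(\LN)$. From (\ref{EqSlice}) and (G4) we get
\[(\omega\otimes\iota)(\cR)\,(\omega'\otimes\iota)(\cR)=\big((\omega\otimes\omega')\Delta_N\otimes\iota\big)(\cR)\]
for all $\omega,\omega'\in N_*$, which says that $(\Delta_N\otimes\iota)(\cR)=\cR_{13}\cR_{23}$.

So far (G5) has not been used, so all this applies to $(M,\Delta_M)$ itself. In that case, put $p=\cR\cR^*$. The positive operator
\[\cR_{13}(1-p_{23})\cR_{13}^*=p_{13}-(\Delta_M\otimes\iota)(p)\]
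is annihilated by the faithful map $\varphi\otimes\varphi\otimes\iota$, and is therefore zero. As $\cR_{13}$ is an isometry, $p=1$. Thus the vectors $\Delta_M(m)(\xi_M\otimes\eta)$ are total in $\LM\otimes\LM$.

For general $N$, the closed range of $\widetilde{V}$ contains all $\Delta_N(x)\Delta_M(m)(\xi_M\otimes\eta)$ by (G3), and hence the range of each $\Delta_N(x)$. These ranges are total by (G5) and (G1), so $\widetilde{V}$ is unitary. Flipping both coproducts preserves the axioms and turns $\cR$ into $\widetilde{W}^*$, so this operator is unitary as well.
\end{proof}

\emph{Remark:} The proposition itself is known (\cite{DeC}, Proposition 1.7). The argument for $p=1$ is a shortened form of the one in \cite{DV}, Theorem 2.2(i). For a general result on the unitarity of isometric corepresentations, see \cite{BDS}, Section 4.4.

\section{Coactions on type $I$ factors}

\begin{Def} A \emph{coaction} on $B(\Hs)$, or \emph{projective representation} on $\Hs$, is a faithful normal unital $^*$-homomorphism $\alpha:B(\Hs)\to M\vt B(\Hs)$ with $(\Delta_M\otimes\iota)\alpha=(\iota\otimes\alpha)\alpha$. Its \emph{fixed point algebra} is the von Neumann algebra $A=\{x\mid\alpha(x)=1\otimes x\}$. The coaction is \emph{ergodic} if $\Hs\neq0$ and $A=\mathbb{C}1$.
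\end{Def}

The \emph{averaging map} $E=(\varphi\otimes\iota)\alpha$ is normal, unital, positive, faithful and $A$-bimodular. Applying $\varphi$ to the first and to the second leg of the coaction identity gives, respectively,
\begin{equation}\label{EqAv}
\alpha(E(x))=1\otimes E(x),\qquad (\iota\otimes E)\alpha(x)=1\otimes E(x).
\end{equation}
So $E$ is an idempotent with range $A$. If $\alpha$ is ergodic, then $E=\phi(\,\cdot\,)1$ for a faithful normal state $\phi$, which we call the \emph{invariant state} of $\alpha$.

\begin{Lem}\label{LemMin} For any coaction on $B(\Hs)$, the unit is a sum of mutually orthogonal minimal projections of $A$.
\end{Lem}

\begin{proof} By Zorn's lemma, it suffices to find a minimal projection of $A$ under a given non-zero projection $p\in A$. Let $\theta$ be the rank one projection onto a unit vector $\xi\in p\Hs$. Then $0\neq E(\theta)\leq p$. So there are $\varepsilon>0$ and a non-zero spectral projection $e\in A$ of $E(\theta)$ with $e\leq p$ and $\varepsilon e\leq E(\theta)$. For any non-zero projection $q\leq e$ in $A$, we have
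\begin{equation}\label{EqEst}
\varepsilon\leq\|qE(\theta)q\|=\|E(q\theta q)\|\leq\|q\theta q\|=\|q\xi\|^2.
\end{equation}
An orthogonal family of such projections therefore has at most $1/\varepsilon$ members. In a family of the largest possible size, every member is minimal.
\end{proof}

\emph{Remark:} Averaging a rank one operator is a classical device (see e.g.\ \cite{MVD}). For ordinary representations one uses that $E(\theta)$ is compact. This is false for an ergodic coaction with $\Hs$ infinite-dimensional, and (\ref{EqEst}) serves as the substitute.

\section{The Peter-Weyl theorem for projective representations}

\begin{Def} Let $\cG$ and $\cG'$ be corepresentations on $\Hs$ and $\Hs'$. An \emph{intertwiner} from $\cG'$ to $\cG$ is an operator $t\in B(\Hs',\Hs)$ with $\cG(1\otimes t)=(1\otimes t)\cG'$. If there is a unitary intertwiner, $\cG$ and $\cG'$ are \emph{equivalent}.

A closed subspace $\Ks\subseteq\Hs$ is \emph{invariant} if $\cG$ maps $\LM\otimes\Ks$ into $\LN\otimes\Ks$. For $\Hs\neq0$, we say that $\cG$ is \emph{irreducible} if it has no invariant subspaces besides $0$ and $\Hs$, and \emph{indecomposable} if $\Hs$ is not a direct sum of two non-zero invariant subspaces.
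\end{Def}

Given a corepresentation $\cG$, put $\alpha_{\cG}(x)=\cG^*(1\otimes x)\cG$. By (\ref{EqMult}),
\[(\Delta_M\otimes\iota)\alpha_{\cG}(x)=\cG_{23}^*\cG_{13}^*(1\otimes1\otimes x)\cG_{13}\cG_{23}=(\iota\otimes\alpha_{\cG})\alpha_{\cG}(x).\]
So $\alpha_{\cG}$ is a coaction. Its fixed points are the intertwiners from $\cG$ to itself.

\begin{Lem}\label{LemInv} A closed subspace is invariant for $\cG$ if and only if its projection $p$ is fixed by $\alpha_{\cG}$. Hence irreducibility of $\cG$, indecomposability of $\cG$ and ergodicity of $\alpha_{\cG}$ are equivalent.
\end{Lem}

\begin{proof} Invariance means that $1\otimes p\leq\alpha_{\cG}(p)$. If this holds, then $E(p)-p$ is positive and annihilated by $E$, so $E(p)=p$. Then $\alpha_{\cG}(p)-1\otimes p$ is positive and annihilated by $\varphi\otimes\iota$, so $p$ is fixed. The converse is clear. The last assertion follows since $1-p$ is fixed along with $p$, and a von Neumann algebra is generated by its projections.
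\end{proof}

In particular, $\cG$ restricts to a \emph{unitary} on any invariant subspace, so our notion of invariance agrees with the one in \cite{DeC}.

\begin{Not} Let $(\cG_r)_{r\in I}$ contain exactly one member of each equivalence class of irreducible corepresentations, with $\cG_r$ acting on $\Hs_r$. Let $\phi_r$ be the invariant state of $\alpha_{\cG_r}$. Choose an orthonormal basis $(e_{r,i})$ of $\Hs_r$ which diagonalizes the density matrix of $\phi_r$, so that
\[\phi_r(e_{r,ik})=\delta_{i,k}T_{r,i},\qquad T_{r,i}>0,\qquad\sum_iT_{r,i}=1.\]
We write $u_{r,ij}\in N$ for the entries of $\cG_r$, and put $w_{r,ij}=(T_{r,j}/T_{r,i})^{1/2}\,u_{r,ij}^*$.
\end{Not}

In terms of entries, the corepresentation identity is the strongly$^*$ convergent expansion
\begin{equation}\label{EqCop}
\Delta_N(u_{r,ij})=\sum_ku_{r,ik}\otimes u_{r,kj}.
\end{equation}

\begin{Theorem}\label{TheoPW} For any Galois co-object $(N,\Delta_N)$ of a compact Woronowicz algebra, the following hold.
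\begin{enumerate}
\item Every corepresentation is a direct sum of copies of the $\cG_r$. Every indecomposable one is irreducible, and so is equivalent to exactly one $\cG_r$.
\item The entries satisfy the orthogonality relations
\[\varphi(u_{r,ij}^*u_{s,kl})=\delta_{r,s}\delta_{i,k}\delta_{j,l}\,T_{r,i}.\]
\item The vectors $f_{r,ij}=T_{r,i}^{-1/2}\Lambda(u_{r,ij})$ form an orthonormal basis of $\LN$. Thus $I$ is countable, and $f_{r,ij}\mapsto\overline{e_{r,i}}\otimes e_{r,j}$ identifies $\LN$ with $\bigoplus_r\overline{\Hs_r}\otimes\Hs_r$.
\item Under this identification we have, with strong$^*$ convergence,
\[\cR=\sum_{r,i,j}u_{r,ij}\otimes(1\otimes e_{r,ij}),\qquad\widetilde{W}=\sum_{r,i,j}w_{r,ij}\otimes(\overline{e_{r,ij}}\otimes1).\]
In particular, $\cG_r$ occurs in $\cR$ with multiplicity $\dim\Hs_r$.
\item The algebra $\widehat{N}$ of intertwiners from $\cR$ to itself is $\bigoplus_rB(\overline{\Hs_r})\otimes1$. The slices $(\omega\otimes\iota)(\widetilde{W})$ by normal functionals form a $\sigma$-weakly dense subspace of $\widehat{N}$, and the slices $(\omega\otimes\iota)(\cR)$ form one of $\widehat{N}'$.
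\end{enumerate}
\end{Theorem}

\begin{proof} \emph{1.} Apply Lemma \ref{LemMin} to $\alpha_{\cG}$. The restriction of $\cG$ to the range of a minimal fixed projection has only scalar intertwiners with itself. Both assertions now follow from Lemma \ref{LemInv}.

\emph{2.} Let $x:\Hs_s\to\Hs_r$ be the matrix unit sending $e_{s,k}$ to $e_{r,i}$. The number $\varphi(u_{r,ij}^*u_{s,kl})$ is the $(j,l)$-entry of
\[t=(\varphi\otimes\iota)\big(\cG_r^*(1\otimes x)\cG_s\big).\]
If $r=s$, then $t=\phi_r(e_{r,ik})1=\delta_{i,k}T_{r,i}1$. If $r\neq s$, then $t$ is the average of $x$ for the corepresentation $\cG_r\oplus\cG_s$. So $t$ and $t^*$ are intertwiners, and $t^*t$ and $tt^*$ are scalars on $\Hs_s$ and $\Hs_r$. As there is no unitary intertwiner, $t=0$.

\emph{3.} Only totality remains to be shown. Let $\zeta$ be orthogonal to all $f_{r,ij}$, and put $\omega=\omega_{\xi_M,\zeta}\in N_*$. Then $(\omega\otimes\iota)(\cG_r)=0$ for all $r$, so $(\omega\otimes\iota)(\cR)=0$ by the first point. By (\ref{EqSlice}) and the injectivity of $\Lambda$, we get $(\iota\otimes\omega)\Delta_N(x)=0$ for all $x\in N$. Hence
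\[\langle\widetilde{W}^*(\eta\otimes\Lambda(x)),\zeta\otimes\zeta\rangle=\langle(\iota\otimes\omega)(\Delta_N(x))\,\eta,\zeta\rangle=0\]
for all $x$ and $\eta$. Since $\widetilde{W}^*$ is surjective, $\zeta=0$.

\emph{4.} Substituting (\ref{EqCop}) into the definitions gives
\[\cR(\eta\otimes f_{r,ij})=\sum_ku_{r,kj}\eta\otimes f_{r,ik},\qquad\widetilde{W}^*(\eta\otimes f_{r,ij})=\sum_kw_{r,ik}^*\eta\otimes f_{r,kj}.\]
These are the stated expansions. Their partial sums over $(r,i),(r,j)$ in a finite set are compressions of $\cR$ and $\widetilde{W}$ by projections increasing to $1$, so they converge boundedly and strongly$^*$.

\emph{5.} By the second and fourth points,
\begin{align*}
\big(\varphi(u_{r,ij}^*\,\cdot\,)\otimes\iota\big)(\cR)&=T_{r,i}\,(1\otimes e_{r,ij}),\\
\big(\varphi(\,\cdot\,w_{r,ij}^*)\otimes\iota\big)(\widetilde{W})&=T_{r,j}\,(\overline{e_{r,ij}}\otimes1).
\end{align*}
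Together with the fourth point, this shows that the two spaces of slices have $\sigma$-weak closures $\bigoplus_r1\otimes B(\Hs_r)$ and $\bigoplus_rB(\overline{\Hs_r})\otimes1$. These algebras are each other's commutants, and $\widehat{N}$ is by definition the commutant of the slices of $\cR$.
\end{proof}

\begin{Cor}\label{CorW} The entries of $\widetilde{W}$ satisfy
\[\sum_kw_{r,ik}w_{r,jk}^*=\delta_{i,j}1,\qquad\sum_kw_{r,ki}^*w_{r,kj}=\delta_{i,j}1,\]
\[\Delta_N(w_{r,ij}^*)=\sum_kw_{r,ik}^*\otimes w_{r,kj}^*,\qquad\varphi(w_{r,ij}w_{s,kl}^*)=\delta_{r,s}\delta_{i,k}\delta_{j,l}\,T_{r,j},\]
all sums being strongly$^*$ convergent.
\end{Cor}

\begin{proof} The first line expresses the unitarity of $\widetilde{W}$. The second is a rescaling of (\ref{EqCop}) and of the orthogonality relations.
\end{proof}

\emph{Remarks:}
\begin{enumerate}
\item In \cite{DeC}, the irreducible corepresentations are introduced as the components of $\widetilde{V}$ along the minimal central projections $p_r$ of $\widehat{N}$. By the fifth point, $p_r$ is the projection onto $\overline{\Hs_r}\otimes\Hs_r$. By the fourth, $\Sigma(p_r\otimes1)\widetilde{V}\Sigma$ becomes $\cG_r$ under $p_r\widehat{N}'\cong B(\Hs_r)$. So the first point gives all four assertions of Theorem 3.2 of \cite{DeC}, where the roles of $\Hs_r$ and $\overline{\Hs_r}$ are interchanged.
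\item The elements $\widetilde{V}_{r,ij}$ and $\widetilde{W}_{r,ij}$ of \cite{DeC} are our $u_{r,ij}$ and $w_{r,ij}$. The constants $T_{r,j}$ are defined there by averaging the adjoint coaction of $\widetilde{W}$ on $p_r\widehat{N}$. They agree with ours, since Corollary \ref{CorW} gives
\[(\varphi\otimes\iota)\big(\widetilde{W}(1\otimes(\overline{e_{r,jl}}\otimes1))\widetilde{W}^*\big)=\delta_{j,l}T_{r,j}\,p_r.\]
Thus the fourth point and the corollary form Theorem 1.15 of \cite{DeC}, and the fifth point contains its Proposition 1.10.
\end{enumerate}

\section{Projective representations of compact Kac algebras}

\emph{In this section, except in the final example, $\varphi$ is a trace, and we denote it by $\tau$.} The following lemma and the first part of the theorem use nothing from the preceding sections beyond the averaging map.

\begin{Lem}\label{LemKac} Let $\alpha$ be an ergodic coaction on $B(\Hs)$, with invariant state $\phi$. Then
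\[(\tau\otimes\phi)\big(\alpha(a)^*(1\otimes b)\alpha(a)\big)=\phi(b)\,\phi(a^*a)\qquad\textrm{for all }a,b\in B(\Hs).\]
\end{Lem}

\begin{proof} For $x,y,z\in M$, traciality and invariance give
\[(\tau\otimes\tau)\big(\Delta_M(x)(1\otimes y)\Delta_M(z)\big)=(\tau\otimes\tau)\big(\Delta_M(zx)(1\otimes y)\big)=\tau(xz)\tau(y).\]
By normality, we then have for $X,Y,Z\in M\vt B(\Hs)$ that
\begin{multline*}
(\tau\otimes\tau\otimes\iota)\big((\Delta_M\otimes\iota)(X)\,(1\otimes Y)\,(\Delta_M\otimes\iota)(Z)\big)\\
=(\tau\otimes\iota)\big(X\,(1\otimes(\tau\otimes\iota)(Y))\,Z\big).
\end{multline*}
Take $X=\alpha(a)^*$, $Y=\alpha(b)$ and $Z=\alpha(a)$, and recall that $(\tau\otimes\iota)\alpha=\phi(\,\cdot\,)1$. The right hand side becomes $\phi(b)\phi(a^*a)1$. By the coaction identity, the product on the left hand side is the image of $C=\alpha(a)^*(1\otimes b)\alpha(a)$ under $\iota\otimes\alpha$. So that side equals $(\tau\otimes\phi)(C)1$.
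\end{proof}

\begin{Theorem}\label{TheoKac} Let $\alpha$ be a coaction of a compact Kac algebra on $B(\Hs)$.
\begin{enumerate}
\item If $\alpha$ is ergodic, then $\dim\Hs<\infty$, and the invariant state is the normalized trace.
\item In general, $\Tr((\omega\otimes\iota)\alpha(x))=\Tr(x)$ for all positive $x\in B(\Hs)$ and all normal states $\omega$ on $M$.
\end{enumerate}
\end{Theorem}

\begin{proof} \emph{1.} Let $T=\sum_kT_ke_{kk}$ be the density matrix of $\phi$, written in an eigenbasis. For $a\in B(\Hs)$, let $a_{kl}\in M$ be the entries of $\alpha(a)$. Lemma \ref{LemKac} with $b=T$ reads
\[\phi(T)\,\phi(a^*a)=\sum_{k,l}T_kT_l\,\tau(a_{kl}^*a_{kl}).\]
Replacing $a$ by $a^*$ replaces $a_{kl}$ by $a_{lk}^*$, which does not change this sum of non-negative terms. As $\phi(T)=\sum_kT_k^2>0$, we obtain $\phi(a^*a)=\phi(aa^*)$. Taking $a=e_{kl}$ shows that all $T_k$ are equal. They add up to $1$, so there are finitely many of them.

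\emph{2.} Write $1=\sum_np_n$ as in Lemma \ref{LemMin}. Then $\alpha$ restricts to an ergodic coaction on each $B(p_n\Hs)$. By the first point and the second identity in (\ref{EqAv}),
\[\Tr\big(p_n\,(\omega\otimes\iota)(\alpha(x))\,p_n\big)=\Tr\big((\omega\otimes\iota)\alpha(p_nxp_n)\big)=\Tr(p_nxp_n).\]
Now sum over $n$.
\end{proof}

This is Corollary 5.2 of \cite{DeC}. In the setting of Theorem \ref{TheoPW}, it shows that each $\Hs_r$ is finite-dimensional, with $T_{r,i}=1/\dim\Hs_r$ and hence $w_{r,ij}=u_{r,ij}^*$. In \cite{DeC} it is deduced from Proposition 5.1 of that paper. As in \cite{DV}, one can now go in the other direction.

\begin{Cor} Let $P$ be the von Neumann algebra generated by the $xy^*$ with $x,y\in N$. Then $\Delta_P(xy^*)=\Delta_N(x)\Delta_N(y)^*$ defines a coproduct for which $P$ is a compact Kac algebra.
\end{Cor}

\begin{proof} Fix one $\cG=\cG_r$, with entries $u_{ij}$ and dimension $n<\infty$. The $xy^*$ span a $^*$-algebra containing $1=\sum_ju_{ij}u_{ij}^*$. So they are $\sigma$-weakly total in $P$, and $PN\subseteq N$.

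Let $V$ be the unitary $\widetilde{V}$ for the case $N=M$. By (G3), $\Delta_N(x)=\widetilde{V}(x\otimes1)V^*$. Hence $\Delta_P(z)=\widetilde{V}(z\otimes1)\widetilde{V}^*$ has the required values on the $xy^*$. It therefore maps $P$ into $P\vt P$, and is coassociative by (G4). It also satisfies $\Delta_N(zx)=\Delta_P(z)\Delta_N(x)$.

The formula $\tau_P(z)=\frac1n\sum_{i,j}\tau(u_{ij}^*zu_{ij})$ defines a faithful normal state on $P$, and
\[\tau_P(xy^*)=\frac1n\sum_{i,j}\tau(y^*u_{ij}u_{ij}^*x)=\tau(y^*x).\]
It is a trace, as $\tau_P(zxy^*)=\tau(y^*zx)=\tau_P(xy^*z)$. By Corollary \ref{CorW} we have $\sum_iu_{il}u_{ij}^*=\delta_{j,l}1$, so that $\sum_i\tau(u_{ij}^*zu_{il})=\delta_{j,l}\tau_P(z)$. In other words,
\[(\tau\otimes\iota)(\cG^*(z\otimes1)\cG)=\tau_P(z)1.\]
Now (\ref{EqMult}) gives
\[\cG_{23}^*\cG_{13}^*(\Delta_P(z)\otimes1)\cG_{13}\cG_{23}=(\Delta_M\otimes\iota)(\cG^*(z\otimes1)\cG).\]
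Applying $\tau$ to the first leg yields $\cG^*\big((\tau_P\otimes\iota)\Delta_P(z)\otimes1\big)\cG=\tau_P(z)1$, so $(\tau_P\otimes\iota)\Delta_P(z)=\tau_P(z)1$. Invariance on the other side follows by flipping the coproducts, since the formula $\tau_P(xy^*)=\tau(y^*x)$ does not involve them.
\end{proof}

We close by recalling, from Section 8 of \cite{DeC}, why Theorem \ref{TheoKac} needs the Kac hypothesis.

\begin{Exa}\upshape For $0<q<1$, the compact Woronowicz algebra $M$ of $SU_q(2)$ is generated by the operators
\[a=\sum_{k\geq1}\sqrt{1-q^{2k}}\,e_{k-1,k}\otimes1,\qquad b=\sum_{k\geq0}q^ke_{kk}\otimes S\]
on $l^2(\mathbb{N})\otimes l^2(\mathbb{Z})$, where $S$ is the bilateral shift. Its coproduct is given by $\Delta_M(a)=a\otimes a-qb^*\otimes b$ and $\Delta_M(b)=b\otimes a+a^*\otimes b$. The von Neumann algebra $B$ generated by the $x^*y$ with $x,y\in\{a,b\}$, which is the standard Podle\'s sphere, therefore satisfies $\Delta_M(B)\subseteq M\vt B$. It is also generated by the matrix units $e_{kl}\otimes S^{k-l}$, so $B\cong B(l^2(\mathbb{N}))$. The resulting coaction is ergodic, because $\Delta_M(x)=1\otimes x$ forces $x=\varphi(x)1$.
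\end{Exa}

\end{document}
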